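\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,amsthm,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{bigtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\calA{\mathcal A}
\newcommand\calB{\mathcal B}
\newcommand\calC{\mathcal C}
\newcommand\calE{\mathcal E}
\newcommand\calH{\mathcal H}
\newcommand\calL{\mathcal L}
\newcommand\calO{\mathcal O}
\newcommand\calR{\mathcal R}
\newcommand\calS{\mathcal S}
\newcommand\calX{\mathcal X}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\Sign{\operatorname{Sign}}
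\newcommand\cdich{c_{\mathrm{dich}}}
\newcommand\Tgap{T_{\mathrm{gap}}}
\renewcommand\epsilon\varepsilon

\begin{document}

\title[A short proof of the dichotomy for height functions]{A short proof of the dichotomy for the\\height functions of the BKT transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 82B20, 82B41}

\begin{abstract}
We give a short proof of Lammers' dichotomy for integer-valued height functions on $\Z^2$ with a super-Gaussian potential. It has three parts.
\begin{itemize}
\item \textbf{Sharpness:} Localisation forces exponential decay of the covariance.
\item \textbf{Effective temperature gap:} Delocalisation forces a logarithmic lower bound on the variance, with a universal prefactor.
\item \textbf{Delocalisation at the transition point:} The delocalising potentials form a closed set.
\end{itemize}
The proof reflects the surface about half-integer heights as well as integer ones. This reduces the dichotomy to an estimate at a single scale, followed by a Peierls argument. No pushing lemma or renormalisation inequality is needed.
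\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preface}

The classical integer-valued random surfaces over $\Z^2$ are flat at low temperature and rough at high temperature~\cite{FS81}. The passage between the two regimes is dual to the Berezinskii--Kosterlitz--Thouless (BKT) transition of the XY and Villain models. Lammers~\cite{Lam22} proved, for a large class of potentials, that no intermediate behaviour occurs. Either correlations decay exponentially, or the variance exceeds a universal multiple of the logarithm of the distance to the boundary.

His proof adapts a renormalisation scheme from the random-cluster model. Most of the work goes into building level lines against unfavourable boundary conditions. This takes an analysis of symmetric domains, a pushing lemma, and an interface coarse-graining inequality. The variance bound then needs an induction over heights and scales together. The present article proves the same theorems without these steps. As in~\cite{Lam22}, the general Russo--Seymour--Welsh (RSW) theorem of K\"ohler-Schindler and Tassion~\cite{KT23} is used as a black box. All other inputs are textbook results.

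\subsection{Definitions and main results}

\subsubsection{The model and its phases}

Norms, distances, and diameters in the plane refer to the supremum norm $|\cdot|$. Set $\Lambda_n:=\{x\in\Z^2:|x|<n\}$. For a finite set $\Lambda\subset\Z^2$, let $\E(\Lambda)$ be the set of edges with at least one endpoint in $\Lambda$.

\begin{definition}
A \emph{potential} is a convex, even, unbounded function $V:\Z\to\R$, normalised so that $V(0)=0$. It is \emph{super-Gaussian} if $V^{(2)}(k):=V(k+1)-2V(k)+V(k-1)$ is nonincreasing on $\Z_{\geq0}$. Let $\Phi$ be the set of super-Gaussian potentials, with the topology of pointwise convergence. Write $w:=e^{-V}$. The probability measure $\mu_\Lambda$ gives each $h:\Z^2\to\Z$ that vanishes outside $\Lambda$ a probability proportional to
\begin{equation}\label{eq:weight}
\prod_{xy\in\E(\Lambda)}w(h_x-h_y).
\end{equation}
The variance $\Var_{\mu_\Lambda}[h_0]$ increases with $\Lambda$ (see Section~\ref{sec:rep}). We call $V$ \emph{localising} if it stays bounded, and \emph{delocalising} otherwise.
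\end{definition}

Examples in $\Phi$ are the discrete Gaussian potential $\beta k^2$ and the solid-on-solid potential $\beta|k|$. The results below are due to Lammers~\cite{Lam22}; our contribution is the proof.

\subsubsection{Sharpness}

\begin{bigtheorem}\label{thm:sharp}
Let $V\in\Phi$ be localising. Then $\mu_\Lambda$ converges locally, as $\Lambda\uparrow\Z^2$, to an ergodic and extremal Gibbs measure $\mu$ under which $h_0$ has exponential tails. There is a unique norm $\|\cdot\|_V$ on $\R^2$ such that, as $|y-x|\to\infty$,
\[
\Cov_\mu[h_x;h_y]=e^{-(1+o(1))\|y-x\|_V},\qquad
\Cov_\mu[\Sign h_x;\Sign h_y]=e^{-(1+o(1))\|y-x\|_V}.
\]
\end{bigtheorem}

\subsubsection{Effective temperature gap}

\begin{bigtheorem}\label{thm:gap}
There is a universal constant $\Tgap>0$ such that, for every delocalising $V\in\Phi$, all integers $m\geq1$ and $n\geq2m$, and all $x,y\in\Lambda_m$,
\[
\Cov_{\mu_{\Lambda_n}}[h_x;h_y]\geq\Tgap\log(n/m).
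\]
Hence the same lower bound holds for the variance of any weighted average of the heights in $\Lambda_m$, such as the average $H_m$ over $\Lambda_m\setminus\Lambda_{m-1}$.
\end{bigtheorem}

This contains the range $n\geq8000$, $m\leq n/8$ of~\cite{Lam22}. If these variances converge to those of a multiple of the Gaussian free field, then the multiple is universally bounded from below, which explains the name of the result.

\subsubsection{Finite-size criterion}

\begin{bigtheorem}\label{thm:open}
The localising potentials form an open subset of $\Phi$, and the delocalising ones a closed subset. Every localising potential has a neighbourhood on which $\|\cdot\|_V\geq c|\cdot|$ for a single constant $c>0$.
\end{bigtheorem}

Convergence in the topology of~\cite{Lam22} implies pointwise convergence, so the theorem also holds in that topology. Its last assertion is the locally uniform positivity of the mass proved there.

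\subsection{Generalisations}

Let $\tilde\Phi$ be the set of potentials for which $e^{-V}$ is proportional to a convolution $e^{-V_1}*\cdots*e^{-V_k}$ with $V_1,\dots,V_k\in\Phi$. It contains the potential dual to the XY model at every temperature; see~\cite{EL23,Lam22}.

\begin{bigtheorem}\label{thm:ext}
Theorems~\ref{thm:sharp}--\ref{thm:open} hold with $\tilde\Phi$ in place of $\Phi$.
\end{bigtheorem}

\subsection{Developments in the field}

The renormalisation scheme behind~\cite{Lam22} comes from Duminil-Copin, Sidoravicius, and Tassion~\cite{DST17}; see also~\cite{DT19}. It was applied to Lipschitz height functions in~\cite{GM21,DHLRR22,Kar23}. The revised version of~\cite{Lam22} adopts Karrila's shorter argument~\cite{Kar23} for the pushing lemma, and is the simplest earlier proof that we know. Sharpness was later used to match the transition with the BKT transition~\cite{Lam23}. The pushing lemma has found separate uses~\cite{DL26}, and we do not reprove it. For the discrete Gaussian model, the preprint~\cite{OAI26} announces a Gaussian scaling limit throughout the rough phase.

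Several of our tools are borrowed. Reflecting clusters of a surface, also about half-integer heights, goes back to the Monte Carlo algorithm of Evertz et al.~\cite{EHMPS91}; for rigorous uses of such transformations see~\cite{She05,CP20}. The FKG inequality for absolute heights is due to Lammers and Ott~\cite{LO24}. We include their argument because we need it at half-integer heights. From~\cite{Lam22} we take the percolation framework and its exploration rule, the idea of reflecting about one level to compare two others, the variance gained from a circuit, and the final passage from connectivities to the norm $\|\cdot\|_V$. Everything that we use from that article is proved below.

\subsection{A criterion at half-integer height}

For each $a\in\frac12\Z$, the sign of $h-a$ is an Ising model once $|h-a|$ is given. Let $\calE_a$ be its Fortuin--Kasteleyn (FK) percolation. Zero boundary heights act on $\calE_0$ as free boundary conditions, which make connections as unlikely as possible. Small clusters of $\calE_0$ in one box therefore give no direct information about larger boxes. This is the difficulty that the renormalisation scheme addresses.

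We go around it by changing the level. In a flat phase $\calE_{1/2}$ should be \emph{supercritical}, and supercriticality under free boundary conditions passes to all larger domains by a Peierls argument. It is thus enough to show, at one scale, that if $\calE_0$ has only small clusters, then $\calE_{1/2}$ is strongly supercritical under its own free boundary conditions (Lemma~\ref{lem:criterion}).

The main step is a halving argument (Lemma~\ref{lem:halving}). Crossings below height $2a$ are likely if $a$ is large. When the clusters of $\calE_0$ are small, a reflection about $a$ turns this into the same statement for crossings below height $a$. We repeat until $a=\frac12$, without ever changing the scale.

\subsection{Proof organisation}

\begin{itemize}
\item \textbf{Part~1} sets up the representation, states Lemma~\ref{lem:criterion}, and derives Theorems~\ref{thm:sharp}--\ref{thm:open} from it.
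\item \textbf{Part~2} proves Lemma~\ref{lem:criterion}, independently of Sections~\ref{sec:loc}--\ref{sec:cont}.
\item \textbf{Part~3} proves Theorem~\ref{thm:ext}.
\end{itemize}

\part{Proof of the main results}

\section{Percolation representation of height functions}\label{sec:rep}

\subsection{Boundary conditions and reflections}

Let $\partial\Lambda$ be the set of vertices outside $\Lambda$ that have a neighbour in $\Lambda$, and put $\bar\Lambda:=\Lambda\cup\partial\Lambda$. We use the weights~\eqref{eq:weight} on functions $h:\bar\Lambda\to\Z$ under two kinds of constraint.
\begin{itemize}
\item Under $\mu_\Lambda^\xi$, where $\xi:\partial\Lambda\to\Z$, we require $h=\xi$ on $\partial\Lambda$. Thus $\mu^0_\Lambda=\mu_\Lambda$.
\item Under $\mu_\Lambda^{1/2}$ we only require $h_y\in\{0,1\}$ for each $y\in\partial\Lambda$.
\end{itemize}
The letter $b$ always stands for $0$ or $\frac12$. In both cases the constraint in $\mu_\Lambda^b$ says that $|h-b|$ takes its least possible value, namely $b$, on $\partial\Lambda$.

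For $s,t\in\frac12\Z_{\geq0}$ with $s+t\in\Z$, put
\[
J(s,t):=\tfrac12\big(V(s+t)-V(s-t)\big).
\]
By convexity, $J$ is nonnegative and nondecreasing in each variable. It is positive if $t>0$ and $s$ is large.

\begin{definition}
Let $a\in\frac12\Z$. Given $h$, an edge $xy\in\E(\Lambda)$ with $(h_x-a)(h_y-a)>0$ belongs to $\calE_a$ with probability $1-e^{-2J(|h_x-a|,|h_y-a|)}$. No other edge belongs to $\calE_a$. These choices are independent over edges and levels. Let $\calE_a^-$ be the part of $\calE_a$ on which $h<a$, and write $X_a:=(|h-a|,\calE_a)$.
\end{definition}

With $s:=|h-a|$, the joint weight of $(h,\calE_a)$ is
\begin{equation}\label{eq:joint}
\prod_{xy\in\E(\Lambda)\setminus\calE_a}w(s_x+s_y)
\prod_{xy\in\calE_a}\big(w(s_x-s_y)-w(s_x+s_y)\big)\,1[(h_x-a)(h_y-a)>0].
\end{equation}
It does not change if $h$ is replaced by $2a-h$ on a union of clusters of $\calE_a$, where isolated vertices count as clusters. We call this \emph{flip symmetry}. Writing $\leftrightarrow$ for connection in $\calE_0$, it gives
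\begin{equation}\label{eq:cov}
\mu_\Lambda[h_xh_y]=\mu_\Lambda\big[|h_xh_y|\,1[x\leftrightarrow y]\big],
\qquad
\mu_\Lambda[\Sign h_x\Sign h_y]=\mu_\Lambda[x\leftrightarrow y],
\end{equation}
the second identity for $x\neq y$.

\subsection{Correlation inequalities}

A random element of a partially ordered set is \emph{associated} if its bounded increasing functions are nonnegatively correlated. We use four classical facts.
\begin{itemize}
\item Let a summable weight $\pi$ on a finite product of intervals of $\Z$ satisfy the \emph{lattice condition} $\pi(s\vee s')\pi(s\wedge s')\geq\pi(s)\pi(s')$. Then $\pi(A\vee B)\pi(A\wedge B)\geq\pi(A)\pi(B)$ for all sets $A,B$. In particular, the normalised weight is associated, and its marginals satisfy the lattice condition~\cite{FKG71,AD78}.
\item The logarithm of a ferromagnetic Ising partition function has nonnegative first and second partial derivatives in the couplings (Griffiths' inequalities~\cite[Chapter~3]{FV17}).
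\item The FK--Ising measure is associated, and stochastically increasing in the couplings~\cite[Chapter~3]{Gri06}.
\item If $Y$ is associated, and the law of $Y'$ given $Y$ is associated and stochastically increasing in $Y$, then $(Y,Y')$ is associated. This follows by conditioning on $Y$.
\end{itemize}

\begin{lemma}[Heights, cf.~\cite{She05}]\label{lem:fkg}
Each $\calE_a^-$ is associated under $\mu_\Lambda^b$. The law of $h_x$ under $\mu_\Lambda$ is log-concave.
\end{lemma}

\begin{proof}
The weights~\eqref{eq:weight} satisfy the lattice condition because $V$ is convex. Thus $-h$ is associated. Given $h$, the edges of $\calE_a^-$ are independent, with probabilities that increase with $-h$. This proves the first claim. For the second, take $A=\{h|_{\partial\Lambda}=0,\,h_x=k+1\}$ and $B=\{h|_{\partial\Lambda}=1,\,h_x=k\}$ in the first fact. Since~\eqref{eq:weight} is invariant under adding constants, we get $\mu_\Lambda[h_x=k]^2\geq\mu_\Lambda[h_x=k+1]\,\mu_\Lambda[h_x=k-1]$.
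\end{proof}

\begin{lemma}[Absolute heights, cf.~\cite{LO24}]\label{lem:abs}
Let $t:\partial\Lambda\to b+\Z_{\geq0}$. Under the weights~\eqref{eq:weight} with the constraint $|h-b|\leq t$ on $\partial\Lambda$, the pair $X_b$ is associated. In particular it is associated under $\mu_\Lambda^b$.
\end{lemma}

\begin{proof}
Put $U(p,q):=\frac12(V(p+q)+V(p-q))$. Summing over signs, the weight of $\{|h-b|=s\}$ equals
\[
2^{-\#\{x:s_x=0\}}\exp\Big(-\sum_{xy}U(s_x,s_y)+\Psi(J^s)\Big).
\]
Here $J^s_{xy}:=J(s_x,s_y)$, and $\Psi$ is the logarithm of the Ising partition function on $(\bar\Lambda,\E(\Lambda))$. The mixed second differences of $2J$ and $-2U$ at $(p,q)$ are
\[
V^{(2)}(p-q)+V^{(2)}(p+q+1)\qquad\text{and}\qquad V^{(2)}(p-q)-V^{(2)}(p+q+1).
\]
Both are nonnegative because $V\in\Phi$, so $J$ and $-U$ are supermodular. We also have $J^{s\wedge s'}\leq J^s,J^{s'}$. Griffiths' inequalities therefore give
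\[
\Psi(J^{s\vee s'})\geq\Psi(J^s+J^{s'}-J^{s\wedge s'})\geq\Psi(J^s)+\Psi(J^{s'})-\Psi(J^{s\wedge s'}).
\]
Hence $|h-b|$ satisfies the lattice condition. Given $|h-b|=s$, the percolation $\calE_b$ has the FK--Ising law with couplings $J^s$, by~\eqref{eq:joint}. These couplings increase with $s$, so $X_b$ is associated.
\end{proof}

\begin{lemma}[Monotonicity]\label{lem:mon}
In both of the following situations, the restriction of $X_b$ to $\Delta$ and $\E(\Delta)$ stochastically dominates its law under $\mu^b_\Delta$.
\begin{enumerate}
\item The measure is $\mu_\Lambda^b$ or $\mu_\Lambda$ for some $\Lambda\supset\Delta$, conditioned on $|h-b|$ outside $\Delta$ and on $\calE_b$ outside $\E(\Delta)$.
\item We have $b=0$, and the measure is $\mu_\Delta^\xi$ with $\xi\geq0$.
\end{enumerate}
In particular, the law of $X_b$ under $\mu_\Lambda^b$ increases with $\Lambda$, and so do the quantities in~\eqref{eq:cov}.
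\end{lemma}

\begin{proof}
By~\eqref{eq:joint}, the law in question is obtained from the weights on $\E(\Delta)$ by imposing $|h-b|=t$ on $\partial\Delta$ for some $t$, and by requiring $h-b$ to have constant sign on each of certain disjoint \emph{blocks} in $\{t>0\}$. In the first situation, the blocks come from the connections outside $\E(\Delta)$. (For $\mu_\Lambda$ and $b=\frac12$, first replace $\mu_\Lambda$ by $\frac12(\mu_\Lambda^0+\mu_\Lambda^1)$, which does not change the law of $X_{1/2}$, and regard $\partial\Lambda$ as connected.) In the second, $t=\xi$ and the only block is $\{\xi>0\}$.

Let $\nu$ be the measure of Lemma~\ref{lem:abs} for $\Delta$ and $t$. By flip symmetry, our law of $X_b$ has a density with respect to $\nu$ proportional to
\[
1[|h-b|=t\text{ on }\partial\Delta]\cdot2^{k'-k},
\]
where $k$ counts the clusters of $\calE_b$, and $k'$ counts them after each block is merged. This density is increasing, since an edge that lowers $k'$ also lowers $k$. On the other hand, $\mu_\Delta^b$ is $\nu$ conditioned on the decreasing event $\{|h-b|=b\text{ on }\partial\Delta\}$. Association under $\nu$ concludes the proof.
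\end{proof}

\subsection{Explorations and mixing}

Fix $\mu:=\mu_\Lambda^b$ in this subsection. A \emph{damping supported on $S$} is a bounded, nonnegative, decreasing function $f$ of $X_b$ with $\mu[f]=1$, which depends only on the vertices of $S$ and on the edges between them. Let $\calR(S)$ be the union of the clusters of $\calE_b$ that meet $S$.

\begin{lemma}[Exploration]\label{lem:explore}
Condition on $\calR(S)=R$ and on $h|_R$. Then the restriction of $(h,\calE_b)$ to $\bar\Lambda\setminus R$ has the same law as under $g\mu$, for some damping $g$ supported on $\bar R$.
\end{lemma}

\begin{proof}
Let $t_y\geq b$ be the revealed value of $|h_y-b|$. The edges $xy\in\E(\Lambda)$ with $x\notin R$ and $y\in R$ are not in $\calE_b$. By~\eqref{eq:joint}, the unexplored part interacts with $R$ only through the factors $w(|h_x-b|+t_y)$ of these edges. We may therefore take
\begin{equation}\label{eq:damp}
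g\propto1[|h-b|=b\text{ on }R]\prod_{xy}1[xy\notin\calE_b]\,\frac{w(|h_x-b|+t_y)}{w(|h_x-b|+b)},
\end{equation}
with the product over the same edges. Each ratio is at most one, and it decreases with $|h_x-b|$ because $V$ is convex.
\end{proof}

\begin{lemma}[Mixing]\label{lem:mix}
Suppose that $\Lambda\supset\Lambda_{3r}$, and that with $\mu$-probability at least $1-\delta$, all clusters of $\calE_b$ that meet $\Lambda_{3r}$ have diameter less than $r$. Let $F$ be a $[0,1]$-valued function of $h|_{\Lambda_r}$. Then:
\begin{enumerate}
\item $|\mu[fF]-\mu[F]|\leq\delta$ for every damping $f$ supported outside $\Lambda_{2r}$;
\item $|\mu_\Delta^b[F]-\mu[F]|\leq\delta$ whenever $\Lambda_{2r}\subset\Delta\subset\Lambda$;
\item $|\mu[FG]-\mu[F]\mu[G]|\leq2\delta$ for every $[0,1]$-valued function $G$ of the heights outside $\Lambda_{3r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Condition on $\calR:=\calR(\Lambda_r)$ and on $h|_\calR$, which determines $F$. If $\calR\subset\Lambda_{2r}$, then by Lemma~\ref{lem:explore} the conditional expectation of $f$ is $\mu[fg]$ for some damping $g$. By Lemma~\ref{lem:abs}, $\mu[fg]\geq\mu[f]\mu[g]=1$. Hence
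\[
\mu[fF]\geq\mu\big[F\,1[\calR\subset\Lambda_{2r}]\big]\geq\mu[F]-\delta.
\]
The same holds for $1-F$.

(2) We obtain $\mu_\Delta^b$ by conditioning $\mu$ on $|h-b|=b$ outside $\Delta$ and on $\calE_b\subset\E(\Delta)$. This is a special case of~(1).

(3) Condition on $\calR:=\calR(\bar\Lambda\setminus\Lambda_{3r})$ and on $h|_\calR$, which determines $G$. With probability at least $1-\delta$, the set $\bar\calR$ avoids $\Lambda_{2r}$. In that case the conditional expectation of $F$ is within $\delta$ of $\mu[F]$, by Lemma~\ref{lem:explore} and~(1).
\end{proof}

We shall apply this lemma to events about the edges of some $\calE_a$ or $\calE_a^-$ within $\Lambda_r$, by letting $F$ be their conditional probability given $h$.

\section{Formal statements of the criterion and of RSW}\label{sec:statements}

For a set of edges $\calX$ and integers $n,j\geq1$, define the following events.
\begin{itemize}
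\item $\calB(\calX,n)$: some cluster of $\calX$ has diameter at least $3n$.
\item $\calS(\calX,n)$: $\calX$ crosses $[-n,n]\times[-2n,2n]$ from left to right (the short way).
\item $\calH(\calX,n)$: $\calX$ crosses $[-2n,2n]\times[-n,n]$ from left to right (the hard way).
\item $\calC_j(\calX,n)$: $\calX$ has a circuit around the origin in the ring $\{(2j-1)n\leq|x|\leq(2j+1)n\}$.
\end{itemize}

\subsection{The criterion}

\begin{lemma}[Half-integer criterion]\label{lem:criterion}
There are universal integers $K,M\geq4$ and a universal constant $\cdich>0$ with the following property. Put
\[
p_n(V):=\mu_{\Lambda_{Kn}}[\calB(\calE_0,n)].
\]
Then, for all $V\in\Phi$ and $n\geq1$,
\[
p_n(V)<\cdich\qquad\Longrightarrow\qquad\mu^{1/2}_{\Lambda_{Mn}}[\calC_1(\calE_{1/2},n)]\geq1-(4e)^{-4M^2}.
\]
\end{lemma}

Section~\ref{sec:loc} shows that if $p_n(V)<\cdich$ for some $n$, then $V$ is localising and satisfies the conclusions of Theorem~\ref{thm:sharp}. Section~\ref{sec:deloc} shows that every other $V\in\Phi$ satisfies the bound of Theorem~\ref{thm:gap}, and so is delocalising. Together they prove both theorems.

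\subsection{Russo--Seymour--Welsh theory}

A \emph{copy} of an event is its image under a symmetry of $\Z^2$, and the \emph{centre} of the copy is the image of the origin. We need two geometric observations.
\begin{itemize}
\item[(G1)] A path of diameter at least $3n$ realises a copy of $\calS$ centred in $n\Z^2$, within distance $2n$ of the path. Indeed, stop the path when its diameter reaches $3n$, say horizontally. Its horizontal range then contains an interval $[in,(i+2)n]$, and its vertical range lies in an interval $[i'n,(i'+4)n]$.
\item[(G2)] The event $\calC_j$ contains an intersection of $24j$ copies of $\calH$ whose centres have norm $2jn$. Indeed, the ring is a cyclic chain of $8j$ squares of side $2n$. It suffices to cross each square in both directions, and each union of two consecutive squares lengthwise.
\end{itemize}

The next statement is the RSW theorem under symmetric stochastic domination, \cite[Theorem~2, Section~6.1]{KT23}, in the weakened form that we need. We fix the aspect ratio, add a symmetry assumption, and leave the number of measures and the size of the box unspecified.

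\begin{theorem}[K\"ohler-Schindler and Tassion]\label{thm:rsw}
There are an integer $\kappa\geq20$ and an increasing homeomorphism $\psi$ of $[0,1]$ such that the following holds for all $n\geq1$. Let $\P_0,\dots,\P_\kappa$ be associated laws of a percolation $\calX$ on the edges within $\Lambda_{\kappa n}$, each invariant under the symmetries of this box. Suppose that $\P_{i+1}[A]\geq\P_i[\sigma A]$ for all $i<\kappa$, whenever $A$ is increasing, $\sigma$ is a symmetry of $\Z^2$, and both $A$ and $\sigma A$ depend only on edges within the box. Then
\[
\P_\kappa[\calH(\calX,n)]\geq\psi\big(\P_0[\calS(\calX,n)]\big).
\]
\end{theorem}

The hypothesis only needs checking for nontrivial $A$. In that case $\sigma$ maps some point of the box into the box, so it moves the origin by less than $2\kappa n$.

\begin{lemma}[Large clusters give circuits]\label{lem:circuits}
For each integer $N\geq1$ and each $\delta>0$, there are an integer $L\geq5$ and a constant $c\in(0,1)$, depending only on $N$ and $\delta$, with the following property. If $\mu^b_{\Lambda_{Nn}}[\calB(\calE_b,n)]\geq\delta$, then
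\[
\mu_\Lambda^b[\calC_j(\calE_b,n)]\geq c^j
\]
for every $j\geq1$ and every $\Lambda$ containing $\{x\in\Z^2:(2j-L)n<|x|<(2j+L)n\}$.
\end{lemma}

\begin{proof}
By (G1), some copy of $\calS(\calE_b,n)$ centred within distance $(N+2)n$ of the origin has probability at least $\delta':=\delta/(2(2N+5)^2)$. Let $\P_i$ be the law of $\calE_b$ within $\Lambda_{\kappa n}$ under $\mu^b_{\Lambda_{N_in}}$, where $N_i:=2N+2+2\kappa i$. By Lemmas~\ref{lem:abs} and~\ref{lem:mon}, these laws satisfy the hypotheses of Theorem~\ref{thm:rsw}, and $\P_0[\calS]\geq\delta'$. With $L:=N_\kappa$ we get $\mu^b_{\Lambda_{Ln}}[\calH(\calE_b,n)]\geq\psi(\delta')$. Now (G2), monotonicity, and association give the claim with $c:=\psi(\delta')^{24}$.
\end{proof}

\section{Sharpness in the localised regime (Theorem~\ref{thm:sharp})}\label{sec:loc}

Throughout this section, $V$ and $n$ satisfy $p_n(V)<\cdich$. Let $\calL$ be the set of dual edges that do not cross an edge of $\calE_{1/2}$. For a dual vertex $u$, let $\calA(u,\ell)$ be the event that $\calL$ joins $u$ to a dual vertex at distance at least $\ell$. Put $C_0:=e^{M+7}$.

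\begin{lemma}[Peierls estimate]\label{lem:peierls}
If $u$ is at distance $d$ from $\Z^2\setminus\Lambda$, then for both values of $b$,
\[
\mu_\Lambda^b[\calA(u,\ell)]\leq C_0\,e^{-\min\{\ell,d\}/n}.
\]
\end{lemma}

\begin{proof}
Put $k:=\lfloor\min\{\ell,d\}/n\rfloor-M$. It suffices to prove the bound $e^{-k}$ when $k\geq7$. Call $z\in\Z^2$ \emph{bad} if the translate by $nz$ of $\calC_1(\calE_{1/2},n)$ fails. To each vertex $u'$ of a path realising $\calA(u,\ell)$, assign the site $z$ obtained by rounding the coordinates of $u'/n$. The path comes within distance $n/2$ of $nz$ and has diameter greater than $6n$, so $z$ is bad. Consecutive vertices give equal or adjacent sites. Hence a self-avoiding path of $k$ bad sites starts at the site of $u$.

There are at most $4^k$ candidate paths. Along each one, the boxes $nz+\Lambda_{Mn}$ lie in $\Lambda$. At least $k/(4M^2)$ of the sites are congruent modulo $2M$, and their boxes are disjoint. Apply Lemmas~\ref{lem:mon} and~\ref{lem:criterion} to these boxes in turn. All sites of the candidate are then bad with probability at most $(4e)^{-k}$.
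\end{proof}

This estimate does not control contours that stay near $\partial\Lambda$. The next lemma will rule them out.

\begin{lemma}\label{lem:order}
There is $\theta=\theta(V,n)>0$ such that, for every $s\geq1$, the percolation $\calE_{1/2}$ joins the origin to $(s,0)$ with $\mu^{1/2}_{\Lambda_s}$-probability at least $\theta$.
\end{lemma}

\begin{proof}
For $1\leq j\leq s$, let $e_j$ be the edge from $(j-1,0)$ to $(j,0)$. Put $u_j:=(j-\frac12,\frac12)$ and $m_j:=\min\{j-1,s-j\}$. If the two points are not joined, then a circuit of $\calL$ surrounds exactly one of them. It crosses some $e_j$, and then $\calA(u_j,m_j)$ occurs.

Choose $m$ such that $2C_0\sum_{i\geq m}e^{-i/n}\leq\frac12$. By Lemma~\ref{lem:peierls}, with probability at least $\frac12$ no event $\calA(u_j,m_j)$ with $m_j\geq m$ occurs. This is an increasing event for $\calE_{1/2}$. At most $2m$ indices remain. Each of the corresponding edges lies in $\calE_{1/2}$ with probability at least $q:=\mu^{1/2}_{\{0\}}[e_1\in\calE_{1/2}]>0$, by monotonicity. By association we may take $\theta:=q^{2m}/2$.
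\end{proof}

\begin{lemma}\label{lem:decay}
There is a universal constant $C$ such that, for all $\Lambda$, $x\in\Lambda$, and $\ell\geq1$,
\[
\mu_\Lambda[\text{the $\calE_0$-cluster of $x$ has diameter at least $\ell$}]\leq Cn^2e^{-\ell/(4n)}.
\]
\end{lemma}

\begin{proof}
By monotonicity we may take $\Lambda=\Lambda_{s^2}$ and let $s\to\infty$. Place $s$ disjoint translates of $\Lambda_s$ in $\Lambda$ along its right side. Their centres lie in $Q:=[-s^2+s,s^2-s]^2$, and so does $x$ for large $s$. By Lemmas~\ref{lem:mon} and~\ref{lem:order}, with probability at least $1-(1-\theta)^s$ some centre $v$ is joined to $\partial\Lambda$ in $\calE_{1/2}$. Along such a path we have $h\leq0$.

Suppose that this happens, that the event in the lemma occurs, and that $h_x>0$. The outer boundary of the component of $x$ in $\{h\geq1\}$ is a circuit of $\calL$. It has diameter at least $\ell$, and surrounds $x$ but not $v$. It therefore crosses an edge in $Q$. An endpoint $u$ of the crossing dual edge is at distance at least $s-1$ from $\Z^2\setminus\Lambda$, and $\calA(u,\max\{\ell/2,|u-x|\})$ occurs.

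The restriction $h_x>0$ costs a factor two. By Lemma~\ref{lem:peierls}, the probability in the lemma is thus at most
\[
2(1-\theta)^s+2C_0\sum_{|u|<s^2}\Big(e^{-\ell/(4n)-|u-x|/(2n)}+e^{-(s-1)/n}\Big).
\]
Letting $s\to\infty$ gives the result.
\end{proof}

\begin{proof}[Proof of localisation and of the conclusions of Theorem~\ref{thm:sharp}]
By Lemma~\ref{lem:decay}, Lemma~\ref{lem:mix} applies to every $\Lambda\supset\Lambda_{3r}$, with an error $\delta_r$ that does not depend on $\Lambda$ and tends to zero. By its second part, the law of $h$ on any fixed finite set is Cauchy in total variation as $\Lambda\uparrow\Z^2$. The limit $\mu$ is a Gibbs measure. It is translation invariant, because it does not depend on how $\Lambda$ grows. The third part passes to the limit and shows that $\mu$ is tail trivial. Hence $\mu$ is ergodic and extremal~\cite[Chapter~6]{FV17}.

The law of $h_0$ under $\mu_\Lambda$ is even and log-concave, and it converges to a probability measure. So there is $k\geq1$ such that $\mu_\Lambda[h_0=k]\leq\frac12\mu_\Lambda[h_0=0]$ for all large $\Lambda$. Log-concavity then gives $\mu_\Lambda[h_0=j]\leq2^{-\lfloor|j|/k\rfloor}$ for all $j$. Thus $V$ is localising, $h_0$ has exponential tails under $\mu$, and all moments converge.

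Put $\tau(x):=\lim_\Lambda\mu_\Lambda[0\leftrightarrow x]>0$. By association, the even function $-\log\tau$ is subadditive on $\Z^2$. The standard subadditivity argument gives $-\log\tau(x)=\|x\|_V+o(|x|)$ for a unique seminorm $\|\cdot\|_V$ on $\R^2$. Lemma~\ref{lem:decay} gives
\begin{equation}\label{eq:mass}
\|x\|_V\geq|x|/(4n),
\end{equation}
so this is a norm. Let $x\neq y$. By~\eqref{eq:cov}, the covariance of the signs is $\tau(y-x)$. By~\eqref{eq:cov} and H\"older's inequality, for every $p>1$,
\[
\tau(y-x)\leq\mu[h_xh_y]\leq\mu[|h_0|^{2p}]^{1/p}\,\tau(y-x)^{1-1/p}.
\]
Since $p$ is arbitrary, the covariance of the heights decays at the same rate.
\end{proof}

\section{Temperature gap in the delocalised regime (Theorem~\ref{thm:gap})}\label{sec:deloc}

Throughout this section, $p_n(V)\geq\cdich$ for all $n\geq1$. Let $\calO_n$ be the event that $\calE_0$ has a circuit around the origin in $\Lambda_{2n}\setminus\Lambda_n$.

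\begin{lemma}\label{lem:uniform}
There is a universal constant $c_*>0$ such that $\mu_{\Lambda_{2n}}[\calO_n]\geq c_*$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Take $L$ and $c$ from Lemma~\ref{lem:circuits} with $N=K$ and $\delta=\cdich$. If $n\geq2L$, put $r:=\lfloor n/(2L)\rfloor$ and let $j$ be minimal with $(2j-1)r\geq n$. Then $(2j+L)r\leq2n$ and $j\leq3L$. Hence $\mu_{\Lambda_{2n}}[\calO_n]\geq\mu_{\Lambda_{2n}}[\calC_j(\calE_0,r)]\geq c^{3L}$.

If $n<2L$, we use the circuit $\{|x|=n\}$, which has at most $16L$ edges. By association and monotonicity, it suffices to give a universal lower bound on $\mu_{\{x,y\}}[xy\in\calE_0]$ for an edge $xy$.

Since $\calE_0$ is empty when $h\equiv0$, and $h$ is determined by its gradient,
\[
\cdich\leq p_1(V)\leq\Big(\sum\nolimits_{i\in\Z}w(i)\Big)^{|\E(\Lambda_K)|}-1.
\]
As $w(i)\leq w(1)^{|i|}$, this forces $w(1)\geq\eta$ for a universal $\eta\in(0,\frac14]$. Let $k\geq1$ be maximal with $w(k)\geq\eta$. Convexity gives $\sum_iw(i)\leq2(k+1)/(1-\eta)\leq6k$, so the partition function of $\{x,y\}$ is at most $36k^2$. For integers $s,t\in(k/2,k]$, we have $w(s-t)\geq\sqrt\eta\geq2\eta$ and $w(s+t)<\eta$. The weight of $\{h_x=s,\,h_y=t,\,xy\in\calE_0\}$ is therefore
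\[
w(s)^3w(t)^3\big(w(s-t)-w(s+t)\big)\geq\eta^7.
\]
There are at least $k^2/4$ such pairs, so $\mu_{\{x,y\}}[xy\in\calE_0]\geq\eta^7/144$.
\end{proof}

\begin{proof}[Proof of the bound in Theorem~\ref{thm:gap}]
Fix $x,y\in\Lambda_m$. For $n\geq m$ put $v(n):=\mu_{\Lambda_n}[h_xh_y]$, which is nonnegative and nondecreasing. We claim that $v(2n)\geq v(n)+c_*$.

The event $\calO_n$ depends only on $\calE_0$ outside $\E(\Lambda_n)$. Flip symmetry and Lemma~\ref{lem:mon} give
\[
\mu_{\Lambda_{2n}}[h_xh_y\mid\calO_n^c]=\mu_{\Lambda_{2n}}\big[|h_xh_y|\,1[x\leftrightarrow y]\bigm|\calO_n^c\big]\geq v(n).
\]
On $\calO_n$, condition on the outermost such circuit and on the heights along it. Let $\Delta\supset\Lambda_n$ be the set of vertices strictly inside. The conditional law there is $\mu_\Delta^\xi$, where either $\xi\geq1$ or $\xi\leq-1$. By symmetry assume the former. Under $\mu_\Delta^{\xi-1}$, flip symmetry shows that $h_x$ and $h_y$ have nonnegative means, and that the mean of $h_xh_y$ is at least that of $|h_xh_y|\,1[x\leftrightarrow y]$. So Lemma~\ref{lem:mon} gives
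\[
\mu_\Delta^\xi[h_xh_y]=\mu_\Delta^{\xi-1}[(h_x+1)(h_y+1)]\geq\mu_\Delta[h_xh_y]+1\geq v(n)+1.
\]
Together with Lemma~\ref{lem:uniform}, this proves the claim. For $n\geq2m$ we conclude that $v(n)\geq c_*\lfloor\log_2(n/m)\rfloor\geq\frac12c_*\log(n/m)$.
\end{proof}

\section{Finite-size criterion and continuity (Theorem~\ref{thm:open})}\label{sec:cont}

Let $V_i\to V$ pointwise, and choose $k\geq1$ with $V(k)>1$. For large $i$, convexity gives $e^{-V_i(j)}\leq e^{-\lfloor|j|/k\rfloor}$ for all $j$. By dominated convergence, $p_n(V_i)\to p_n(V)$. Each set $\{p_n<\cdich\}$ is therefore open, and~\eqref{eq:mass} holds throughout it. By Sections~\ref{sec:loc} and~\ref{sec:deloc}, the union of these sets is the set of localising potentials. This proves Theorem~\ref{thm:open}.\qed

\part{Proof of the half-integer criterion}

\section{Ingredient I: Halving the height}

\begin{lemma}\label{lem:halving}
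For every $\epsilon\in(0,\frac12)$ there is $\delta(\epsilon)>0$, depending only on $\epsilon$, with the following property. Let $\mu=\mu^b_{\Lambda_{Nn}}$ with $N\geq6\kappa$, and suppose that $\mu[\calB(\calE_b,n)]\leq\delta(\epsilon)$. Then every copy of $\calH(\calE^-_{b+1/2},n)$ centred within distance $2n$ of the origin has $\mu$-probability at least $1-\epsilon$.
\end{lemma}

\begin{proof}
Write $\delta=\delta(\epsilon)<1/(2\kappa)$; its value is chosen in Step~2. Lemma~\ref{lem:mix} applies with this $\delta$ for $r=3n$ and for $r=\kappa n$. Put
\[
q(a):=\mu[\calH(\calE_a^-,n)].
\]

\emph{Step 1: RSW at every height.}
Fix $a\in\frac12\Z$, put $r:=\kappa n$, and let $\P$ be the law of $\calE_a^-$ within $\Lambda_r$. It is associated by Lemma~\ref{lem:fkg}. Let $A$ and $\sigma A$ be nontrivial events about the edges within $\Lambda_r$. Then both $\Delta:=\Lambda_{4r}$ and $\sigma\Delta$ contain $\Lambda_{2r}$ and lie in $\Lambda_{6r}$. Since $\mu_\Delta^b[\calE_a^-\in A]=\mu^b_{\sigma\Delta}[\calE_a^-\in\sigma A]$, Lemma~\ref{lem:mix}(2) gives
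\begin{equation}\label{eq:invariance}
|\P[A]-\P[\sigma A]|\leq2\delta.
\end{equation}
To absorb this error, let $\P_{\mathrm{full}}$ and $\P_{\mathrm{empty}}$ be the point masses at the full and empty configurations. For $0\leq i\leq\kappa$, set
\[
\P_i:=2\delta(\kappa-i)\,\P_{\mathrm{empty}}+(1-2\kappa\delta)\,\P+2\delta i\,\P_{\mathrm{full}}.
\]
Each $\P_i$ is a mixture of stochastically ordered associated laws, and so is associated. It is invariant under the symmetries of the box. For nontrivial increasing $A$, \eqref{eq:invariance} gives
\[
\P_{i+1}[A]-\P_i[\sigma A]=(1-2\kappa\delta)\big(\P[A]-\P[\sigma A]\big)+2\delta\geq0.
\]
Theorem~\ref{thm:rsw} therefore yields
\begin{equation}\label{eq:approx}
q(a)\geq\psi\big((1-2\kappa\delta)\,\mu[\calS(\calE_a^-,n)]\big)-2\kappa\delta.
\end{equation}

\emph{Step 2: Reflection.}
We claim that, if $\delta$ is small enough, then for every $a\in\frac12\Z$ with $a>b$,
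\begin{equation}\label{eq:halve}
q(2a-b)\geq\tfrac12\qquad\Longrightarrow\qquad q(a)\geq1-\epsilon+2\delta.
\end{equation}
Let $F(h)$ be the conditional probability of $\calH(\calE^-_{2a-b},n)$ given $h$. It depends only on $h|_{\Lambda_{3n}}$. Reflection about $a$ exchanges the heights $2a-b$ and $b$. So $F(2a-h)$ is the conditional probability of $\calH(\calE_b\setminus\calE_b^-,n)$, and $\mu[F(2a-h)]\leq\delta$.

Let $D$ be the event that no path of $\calE_a$ joins $\partial\Lambda_{Nn}$ to $\{|x|=9n\}$. Its conditional probability given $h$ depends only on the heights outside $\Lambda_{9n}$. Reflecting about $a$ all clusters of $\calE_a$ that avoid $\partial\Lambda_{Nn}$ preserves the law of $(h,\calE_a)$. On $D$, this operation reflects all of $\Lambda_{3n}$. Hence, by Lemma~\ref{lem:mix}(3),
\[
\mu[D]\,q(2a-b)\leq\mu[1_DF(h)]+2\delta=\mu[1_DF(2a-h)]+2\delta\leq3\delta.
\]

Assume now that $q(2a-b)\geq\frac12$, so that $\mu[D]\leq6\delta$. The boundary heights are at most $2b\leq a$, so every path of $\calE_a$ from the boundary lies in $\calE_a^-$. If $D$ fails, then $\calE_a^-$ has a path of diameter at least $3n$ in $\{|x|\leq12n\}$. By (G1), one of at most $2000$ fixed copies of $\calS(\calE_a^-,n)$ occurs, all lying within $\Lambda_{\kappa n}$. By association, one of these copies fails with probability at most $(6\delta)^{1/2000}$. Then~\eqref{eq:invariance} gives
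\[
\mu[\calS(\calE_a^-,n)]\geq1-(6\delta)^{1/2000}-2\delta.
\]
Inserting this in~\eqref{eq:approx} gives a lower bound on $q(a)$ that depends only on $\delta$ and tends to one as $\delta\to0$. This proves~\eqref{eq:halve} for a suitable $\delta(\epsilon)$.

\emph{Step 3: Iteration.}
Since $V$ is unbounded, $q(a)\to1$ as $a\to\infty$. Choose $k\geq0$ with $q(b+2^k)\geq\frac12$. The conclusion of~\eqref{eq:halve} implies $q(a)\geq\frac12$, so we may apply~\eqref{eq:halve} successively with $a-b=2^{k-1},2^{k-2},\dots,\frac12$. This gives $q(b+\frac12)\geq1-\epsilon+2\delta$. A last use of~\eqref{eq:invariance} covers the other copies.
\end{proof}

\section{Ingredient II: Circuits at half-integer height}

For $b=\frac12$, the conclusion of Lemma~\ref{lem:halving} contradicts planarity. Its hypothesis must then fail, whatever the phase.

\begin{lemma}\label{lem:half}
There are a universal integer $L\geq5$ and a universal constant $c_1>0$ such that, for all $V\in\Phi$ and $n\geq1$,
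\[
\mu^{1/2}_{\Lambda_{3Ln}\setminus\Lambda_{4n}}[\calC_L(\calE_{1/2},n)]\geq c_1.
\]
\end{lemma}

\begin{proof}
Let $\mu:=\mu^{1/2}_{\Lambda_{6\kappa n}}$, and suppose that $\mu[\calB(\calE_{1/2},n)]\leq\delta(\frac13)$. By Lemma~\ref{lem:halving}, with probability at least $\frac23$ a path in $\{h\leq0\}$ crosses $[-n,n]^2$ horizontally. The measure $\mu$ is invariant under $h\mapsto1-h$ and under quarter turns. So with probability at least $\frac23$, a path in $\{h\geq1\}$ crosses the same square vertically. These two events are disjoint, which is a contradiction.

Hence $\mu[\calB(\calE_{1/2},n)]>\delta(\frac13)$. Apply Lemma~\ref{lem:circuits} with $N=6\kappa$ and $j=L$.
\end{proof}

\section{Proof of Lemma~\ref{lem:criterion}}

Take $L$ and $c_1$ from Lemma~\ref{lem:half}, and set
\[
M:=3L,\qquad K:=\max\{M,6\kappa\},\qquad\epsilon:=\tfrac{c_1}{50}(4e)^{-4M^2},\qquad\cdich:=\min\{\epsilon,\delta(\epsilon)\}.
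\]
Suppose that $p_n(V)<\cdich$. Write $\mu:=\mu_{\Lambda_{Kn}}$ and $\nu:=\mu^{1/2}_{\Lambda_{Mn}}$, and let $B$ be the event that $\calC_1(\calE_{1/2},n)$ fails. It depends only on edges within $\Lambda_{4n}$. Lemma~\ref{lem:halving} with $b=0$ and (G2) give
\[
\mu[B]\leq24\epsilon.
\]
It remains to transfer this bound to $\nu$.

By Lemmas~\ref{lem:mon} and~\ref{lem:half}, we have $\nu[B\cap\calC_L(\calE_{1/2},n)]\geq c_1\nu[B]$. Along a circuit of $\calE_{1/2}$, either $h\leq0$ or $h\geq1$. The map $(h,\calE_{1/2})\mapsto(1-h,\calE_{1/2})$ preserves $\nu$ and exchanges the two cases. So with probability at least $\frac12c_1\nu[B]$, the event $B$ occurs and $\{h\leq0\}$ contains a circuit around the origin outside $\Lambda_{9n}$.

Let $\calR$ be the union of the clusters of $\calE_0$ that meet $\partial\Lambda_{Mn}$. The boundary heights are nonnegative, so $h\geq1$ on $\calR\cap\Lambda_{Mn}$, and $\calR$ cannot meet such a circuit. Therefore
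\begin{equation}\label{eq:shield}
\nu\big[B\cap\{\bar\calR\cap\Lambda_{8n}=\emptyset\}\big]\geq\tfrac12c_1\nu[B].
\end{equation}

Now condition $\nu$ on $\calR=R$ and $h|_R=t$, where $\bar R\cap\Lambda_{8n}=\emptyset$. Put $\Delta:=\Lambda_{Mn}\setminus R$. As in the proof of Lemma~\ref{lem:explore}, each edge from $x\in\Delta$ to $y\in R$ contributes a factor $w(|h_x|+t_y)$. The conditional law of $h|_\Delta$ is thus its law under $g\mu$, where
\[
g\propto1[h=0\text{ outside }\Delta]\prod_{xy}\frac{w(|h_x|+t_y)}{w(|h_x|)}
\]
and the product runs over those edges. This is a damping for $\mu$ supported outside $\Lambda_{8n}$. By Lemma~\ref{lem:mix}(1) with $r=4n$, the conditional probability of $B$ is at most $\mu[B]+\cdich\leq25\epsilon$. Comparing with~\eqref{eq:shield} gives
\[
\nu[B]\leq50\epsilon/c_1=(4e)^{-4M^2},
\]
as required.\qed

\part{Extension to convolved potentials}

\section{Proof of Theorem~\ref{thm:ext}}

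The monotonicity of $V^{(2)}$ was used only once, for the lattice condition for $|h-b|$ in Lemma~\ref{lem:abs}. Every other step uses only that $V$ is convex, even, and unbounded. It therefore suffices to verify that lattice condition when $e^{-V}\propto e^{-V_1}*\cdots*e^{-V_k}$.

Replace each edge of $\E(\Lambda)$ by a path of $k$ edges with potentials $V_1,\dots,V_k$. Summing over the integer heights at the new vertices recovers the model with potential $V$. The computation in Lemma~\ref{lem:abs} is valid on any finite graph, with any super-Gaussian potential on each edge. So $|h-b|$ satisfies the lattice condition on the subdivided graph, and hence so does its marginal on $\bar\Lambda$.\qed

\end{document}
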